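\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\V{\mathcal{V}}
\def\lra{\longrightarrow}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{IVHS of immersed plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be the normalization of an irreducible nodal plane curve of positive geometric genus. A theorem of Sernesi says that, along a suitable tangent vector to the Severi variety, the infinitesimal variation of Hodge structure $H^0(C,\omega_C)\to H^1(C,\cO_C)$ is an isomorphism. We give a short proof, based on Bertini's theorem, Riemann--Roch and Serre duality on $C$. It applies without change to every immersion of a curve of positive genus in $\bP^2$.
\end{abstract}

\section{Introduction}

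We work over $\bC$. Throughout, $C$ is a connected nonsingular projective curve of genus $g\ge 1$.

The derivative of the Torelli map in a direction $\xi\in H^1(C,T_C)$ is the cup product
$$
\delta_\xi: H^0(C,\omega_C)\lra H^1(C,\cO_C),
$$
known as the \emph{infinitesimal variation of Hodge structure} (IVHS) along $\xi$. Both spaces have dimension $g$, and $\xi$ has \emph{maximal variation} when $\delta_\xi$ is bijective. Such classes exist on every curve (\cite{pG83}; see also \cite[Lemma 1.3]{FP21}). The problem is to find one that is tangent to a prescribed family.

The families considered here come from deforming a non-constant morphism $\varphi:C\to Y$ to a fixed nonsingular projective variety. The normal sheaf $N_\varphi$ is defined by
\begin{equation}\label{E:normal}
0\lra T_C\lra \varphi^*T_Y\xrightarrow{\ q\ } N_\varphi\lra 0 .
\end{equation}
Its sections are the first order deformations of $\varphi$, and the coboundary
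$$
\kappa_\varphi:H^0(C,N_\varphi)\lra H^1(C,T_C)
$$
is the Kodaira--Spencer map. As in \cite{eS25}, we say that $\varphi$ \emph{has maximal variation} if $\kappa_\varphi(\sigma)$ does for some $\sigma\in H^0(C,N_\varphi)$. The same then holds for general $\sigma$, since the condition is Zariski open.

For embeddings there are the following results, due respectively to Favale and Pirola and to Gonz\'alez-Alonso and Torelli.

\begin{theorem}\label{T:smooth}
An embedding $C\subset Y$ has maximal variation if
\begin{itemize}
\item[(i)] \cite{FP21} $Y=\bP^2$, or
\item[(ii)] \cite{GT24} $Y=\bP^1\times\bP^1$ and $C$ is ample.
\end{itemize}
\end{theorem}

Sernesi treated coverings of curves in \cite[Theorem 1.4]{eS25}. The main result of his paper extends (i) to nodal curves.

\begin{theorem}[{\cite[Theorem 1.5]{eS25}}]\label{T:nodal}
If $\varphi:C\to\bP^2$ is the normalization of an irreducible curve $\ol C$ of degree $d\ge4$ and geometric genus $g\ge 1$, all of whose singular points are nodes, then $\varphi$ has maximal variation.
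\end{theorem}

If $\ol C$ has $n$ nodes, then $H^0(C,N_\varphi)$ is the tangent space at $[\ol C]$ to the Severi variety $\V_{d,n}$ (see \cite[\S 3.4 and \S 4.7]{eS06}). So the theorem says that the family of normalizations has maximal variation at every point of $\V_{d,n}$.

Sernesi's proof is carried out on $\bP^2$. It involves the conductor, the cohomology of the sheaf of logarithmic vector fields, a vanishing theorem for Jacobian syzygies of nodal curves, and the Cayley--Bacharach theorem for two polar curves. The proof of the nonsingular case in \cite{FP21} uses duality in the Jacobian ring and the uniform position theorem.

The proof given here needs none of these tools, and none of the theorems above. The only property of $\varphi$ it uses is that $\varphi$ is an \emph{immersion}, meaning that $d\varphi$ vanishes nowhere.

\begin{theorem}\label{T:main}
Every immersion $\varphi:C\to\bP^2$ has maximal variation.
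\end{theorem}

Both branches of a node are nonsingular, so the normalization of a nodal curve is an immersion and Theorem \ref{T:nodal} is a special case. Theorem \ref{T:main} also covers tacnodes, ordinary multiple points and all other singularities with nonsingular branches. This answers in part the question about more general singularities raised in \cite{eS25}. Note that for such curves the deformations of $\varphi$ need not be equisingular. Singular plane curves are also discussed by Nisse \cite{mN26}, where maximality refers to a different property, the injectivity of $\sigma\mapsto\delta_{\kappa_\varphi(\sigma)}$.

The idea is to project from a general point of the plane, and to move the curve along the lines of the projection with a velocity that has poles at $g$ of the ramification points. At those points the line is tangent to the curve, so the normal component of the velocity remains regular.

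Several ingredients have precedents. Estimating the rank of $\delta_\xi$ through a divisor supporting $\xi$ belongs to the classical theory of Schiffer variations; see \cite{pG83,CP95,vG14}. The choice of a nonspecial divisor of degree $g$ inside a ramification divisor is taken from Sernesi's treatment of coverings of $\bP^1$, and he also computes the IVHS from the twisted normal sequence \cite[\S 2]{eS25}. The ramification divisor of a general projection occurs in \cite[\S 3]{FP21}, for another purpose. What we add is the observation that the same nonspecial divisor directly produces a deformation of the map to $\bP^2$.

In \S\ref{S:criterion} we prove a criterion for maximal variation in terms of vector fields with poles. In \S\ref{S:proof} we construct such a vector field and deduce Theorem \ref{T:main}.

\section{A cohomological criterion}\label{S:criterion}

Let $\varphi:C\to Y$ be an immersion, so that \eqref{E:normal} is a sequence of vector bundles, and put $E=\varphi^*T_Y$. We write $q$ also for the twists of $q$ by line bundles. For a vector bundle $F$ and a reduced effective divisor $D$ on $C$, we regard sections of $F(D)$ as rational sections of $F$ with at most simple poles on $D$ and no other poles.

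\begin{lemma}\label{L:criterion}
Let $D$ be a sum of $g$ distinct points with $H^0(C,\omega_C(-D))=0$. Suppose that $w\in H^0(C,E(D))$ has a pole at every point of $D$, and that $\sigma:=q(w)$ has no poles, i.e.\ $\sigma\in H^0(C,N_\varphi)$. Then $\kappa_\varphi(\sigma)$ has maximal variation.
\end{lemma}

\begin{proof}
Put $\xi=\kappa_\varphi(\sigma)$. It suffices to show that $\delta_\xi$ is injective. Twisting \eqref{E:normal} by $\omega_C$ gives
\begin{equation}\label{E:twisted}
0\lra\cO_C\lra E\otimes\omega_C\xrightarrow{\ q\ }N_\varphi\otimes\omega_C\lra 0 .
\end{equation}
If $s_i$ are regular local liftings of $\sigma$ to $E$, then $\xi$ is the class of the cocycle $s_j-s_i$. Hence, for $\alpha\in H^0(C,\omega_C)$, the class $\delta_\xi(\alpha)$ is represented by $(s_j-s_i)\otimes\alpha$. In other words, it is the coboundary of $\sigma\otimes\alpha$ in \eqref{E:twisted}.

Assume $\delta_\xi(\alpha)=0$. Then $\sigma\otimes\alpha=q(\tau)$ for some $\tau\in H^0(C,E\otimes\omega_C)$. The section $w\otimes\alpha-\tau$ of $E\otimes\omega_C(D)$ is killed by $q$. By \eqref{E:twisted} twisted by $\cO_C(D)$ we get
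$$
w\otimes\alpha-\tau\ \in\ H^0(C,\cO_C(D))=H^0(C,\cO_C),
$$
where the equality holds because $h^0(\cO_C(D))=1$ by Riemann--Roch. Thus $w\otimes\alpha$ has no poles. Since $w$ has a pole at each point of $D$, the form $\alpha$ vanishes on $D$. Therefore $\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Now let $Y=\bP^2$, $L=\varphi^*\cO_{\bP^2}(1)$ and $d=\deg L>0$. Since $\deg E=3d$, the line bundle $N_\varphi$ has degree $3d+2g-2$. We construct $D$ and $w$ as in Lemma \ref{L:criterion}.

\medskip\noindent
\emph{The divisor $D$.} Consider the pullback of the Euler sequence
$$
0\lra L^{-1}\lra \bC^3\otimes\cO_C\lra E\otimes L^{-1}\lra 0 .
$$
A nonzero $a\in\bC^3$ gives a section $v_a$ of $E\otimes L^{-1}$, which vanishes nowhere if $[a]\notin\varphi(C)$. The $v_a$ generate $E\otimes L^{-1}$, so the $q(v_a)$ generate the line bundle $N_\varphi\otimes L^{-1}$. By Bertini's theorem, a general member of a base point free linear system on $C$ is reduced \cite[Corollary III.10.9]{rH77}. Hence, for a general $a$, the section $v:=v_a$ vanishes nowhere, while $q(v)$ vanishes on a set $R$ of $2d+2g-2$ distinct points.

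Since $R$ has more than $2g-2$ points, no nonzero element of $H^0(C,\omega_C)$ vanishes on $R$. So the evaluations at the points of $R$ span $H^0(C,\omega_C)^\vee$, and $g$ of them form a basis. Let $D$ be the sum of the corresponding $g$ points. Then $H^0(C,\omega_C(-D))=0$, and $H^1(C,\cO_C(D))=0$ by Serre duality.

\medskip\noindent
\emph{The vector field $w$.} Let $p\in D$. A general line through $\varphi(p)$ gives a nonzero section of $L(-p)$, hence an injection $\cO_C(D)\to L(D-p)$ whose cokernel has finite support. It induces a surjection on $H^1$, so $H^1(C,L(D-p))=0$. Therefore $H^0(C,L(D-p))$ is a hyperplane of $H^0(C,L(D))$. Choose $h\in H^0(C,L(D))$ outside these $g$ hyperplanes, so that $h$ has a pole at every point of $D$, and put
$$
w:=h\otimes v\in H^0(C,E(D)).
$$
Since $v$ vanishes nowhere, $w$ has a pole at every point of $D$. Since $q(v)$ vanishes on $D$, the section $q(w)=h\otimes q(v)$ has no poles. By Lemma \ref{L:criterion}, $\varphi$ has maximal variation. This proves Theorem \ref{T:main}, and with it Theorem \ref{T:nodal}. \hfill$\square$

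\end{document}
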